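\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\FA}{\C\langle x\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}[1]{\sqrt[\mathrm{re}]{#1}}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sym}{sym}

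\begin{document}

\title{On hermitian polynomials of odd degree in a free algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real polynomial of odd degree takes every real value. In a free algebra
this fails: the hermitian cubic $1+[x_1,[x_1,x_2]]$ has no matrix zero.
We show that the classical fact largely survives if a bounded number of
eigenvalues is ignored. For each hermitian noncommutative polynomial $f$
of odd degree $m$ there is a constant $C$, independent of the matrix size,
such that every hermitian matrix with simple spectrum is within rank $C$
of a value of $f$ on hermitian matrices. So is every real scalar matrix,
with the possible exception of at most $m-1$ critical values of $f$.
This is a real counterpart of Makar-Limanov's rank conjecture, with
bounded rank in place of rank $o(n)$. We also prove a Freiheitssatz for
the real radical of the two-sided ideal generated by $f$. In even degree
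the results on values hold on a half-line, and an example shows that
taking definite values of both signs is no substitute for odd degree.
\end{abstract}

\maketitle

\section{Introduction}

We first describe the kind of zero studied here and recall what is known
about it. The results follow, with pointers to their proofs.

\subsection{Hard Zeros and the Defect}

Let $\FA$ be the free algebra on $x=(x_1,\dots,x_g)$, with the conjugate
linear involution that fixes each $x_j$. A polynomial $f$ is
\df{hermitian} if $f^*=f$. It then maps $\HH_n^g$ to $\HH_n$, where
$\HH_n$ is the space of hermitian $n\times n$ matrices. A left ideal $I$
is \df{real} if $\sum a_j^*a_j\in I+I^*$ forces every $a_j$ into $I$.
The \df{real radical} $\rr I$ is the smallest real left ideal containing
$I$.

For \df{directional zeros}, that is, pairs $(X,v)$ with $f(X)v=0$, there
is a satisfactory real theory. Cimpri\v c, Helton, McCullough and Nelson
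\cite{CHMN} proved a real Nullstellensatz for finitely generated left
ideals. With Klep \cite{CHKMN} they went on to determine which monomial
ideals and which homogeneous principal left ideals are real.

Far less is known about \df{hard zeros}, the tuples $X$ with $f(X)=0$;
see \cite{CHMN2,Vol}. These correspond to the two-sided ideal $(f)$.
The first question of real algebra, whether an equation of odd degree has
a solution, already has a negative answer. The hermitian polynomial
\begin{equation}\label{eq:cubic}
f=1+[x_1,[x_1,x_2]]
\end{equation}
has trace $n$ at every pair of $n\times n$ matrices. Netzer and Thom
\cite{NT} used the Brouwer degree to solve hermitian equations of odd
degree, with matrix coefficients, whose leading forms have no nontrivial
hermitian zero. Their hypothesis necessarily excludes \eqref{eq:cubic}.

A trace can be corrected by changing one eigenvalue. This suggests
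measuring the failure of solvability by rank. The \df{defect} of $f$ at
$B\in\HH_n$ is
\[
\delta_f(B)=\min\{\rk (f(X)-B)\mid X\in\HH_n^g\}.
\]
Thus $\delta_f(0_n)\le C$ says that, for some $X$, the directional zeros
$(X,v)$ fill a subspace of codimension at most $C$. The defect is
invariant under unitary conjugation and subadditive under direct sums, and
\begin{equation}\label{eq:lip}
\delta_f(B)\le\delta_f(B')+\rk(B-B').
\end{equation}

Without an involution this point of view is due to Makar-Limanov. He
proved the Freiheitssatz for free algebras in characteristic zero
\cite{ML}, and conjectured that every nonconstant polynomial has values of
arbitrarily small normalized rank; see \cite[Section 6]{Vol} and
\cite{BV,RV}. Yan, Shen and Yang \cite{YSY} recently proved the
conjecture. The matrices in that theorem cannot in general be hermitian,
as $1+x_1^2$ shows. Our subject is the hermitian problem.

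\subsection{Main Results}

We say that $f$ has \df{odd degree $m$ in $x_1,\dots,x_r$} if its degree
is the odd number $m$ when only these letters are counted. For $r=g$ this
is the total degree. A real number $\lambda$ is a \df{critical value} of
$f$ if $f-\lambda\in J^2$ for some proper two-sided ideal $J$ of $\FA$.
For $g=1$ this means that $f-\lambda$ has a multiple root.

\subsubsection*{Values in odd degree}

\begin{theorem}\label{thm:main}
Let $f\in\FA$ be hermitian and of odd degree $m$ in $x_1,\dots,x_r$.
There are a constant $C$ and a set $S$ of at most $m-1$ critical values of
$f$ such that the following hold for all $n$ and all $B\in\HH_n$.
\begin{enumerate}[\rm(1)]
\item If $B=\lambda I_n$ with $\lambda\notin S$, then $\delta_f(B)\le C$.
\item If $B$ has no repeated eigenvalue, then $\delta_f(B)\le C$.
\item If $B$ has no eigenvalue in $S$, then $\delta_f(B)\le C\sqrt n$.
\end{enumerate}
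\end{theorem}

Nothing is assumed about the leading form. By (1), unless $f$ lies in the
square of a proper ideal, it has hermitian zeros up to bounded rank in
every size. Item (2) has no exceptions. It shows that the matrices of
defect at most $C$ are dense in $\HH_n$. In particular, for all $n$ and
$\varepsilon>0$ some $f(X)$ with $X\in\HH_n^g$ has at most $C$ eigenvalues
outside $(-\varepsilon,\varepsilon)$.

The proof is completed in Section \ref{sec:proofs}. We have not been able
to decide whether $S$ can always be taken empty, or whether $\sqrt n$ can
be removed from (3).

\subsubsection*{Real radicals of principal two-sided ideals}

On the algebraic side no value has to be excluded. The following real
Freiheitssatz is proved in Subsection \ref{sec:weyl}.

\begin{theorem}\label{thm:frei}
If $f\in\FA$ is hermitian and of odd degree in $x_1,\dots,x_r$, then
\[
\rr{(f)}\cap\C\langle x_{r+1},\dots,x_g\rangle=\{0\}.
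\]
In particular, $-1$ is not a sum of hermitian squares modulo $(f)$.
\end{theorem}

\subsubsection*{Arbitrary degree}

\begin{theorem}\label{thm:half}
Let $f\in\FA$ be hermitian and nonconstant. For at least one of the
half-lines $(-\infty,f(0))$ and $(f(0),\infty)$, the conclusions
{\rm(1)--(3)} of Theorem {\rm\ref{thm:main}} hold for all $B$ with
spectrum in that half-line, with a set $S$ of fewer than $\deg f$ points.
\end{theorem}

One might expect an intermediate value theorem to lie behind these
results. There is none: Example \ref{ex:even} exhibits a polynomial with a
positive definite value and a negative definite value whose defect at
$\lambda I_n$ grows linearly in $n$ for every $\lambda$ near $0$.

\subsubsection*{Real matrices}

In the setting of \cite{CHKMN} the main theorem reads as follows.

\begin{cor}\label{cor:real}
Let $f=f^*\in\R\langle x,x^*\rangle$ have odd degree $m$. Then {\rm(1)--(3)}
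of Theorem {\rm\ref{thm:main}} hold, with a set $S$ of at most $m-1$
points, when $B$ is real symmetric and the defect is computed over
$X\in(\R^{n\times n})^g$.
\end{cor}

\subsubsection*{Method}

We first solve the equation in Laurent series over the Weyl algebra. The
idea of solving a noncommutative equation term by term, through
commutative differential equations, is Makar-Limanov's \cite{ML}; a
Poisson version using partial differential equations is in \cite{MLU}.
To stay real we need roots of odd multiplicity at each step. These are
supplied by Section \ref{sec:diff} and used in Section \ref{sec:series}.
In Section \ref{sec:matrices} we truncate the series and substitute
Calogero--Moser matrices \cite{KKS,Wil}, which satisfy the Weyl relation
up to rank one. The truncation leaves a small error that may have full
rank. The implicit function theorem removes it at a bounded cost in rank.

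\section{Differential Polynomials of Odd Degree}\label{sec:diff}

Let $U$ be an open disc in the plane with coordinates $p,q$, and let
$\cO(U)$ be the integral domain of real analytic functions on $U$.
A \df{differential polynomial} in $y=(y_1,\dots,y_r)$ is a polynomial $G$
over $\cO(U)$ in the commuting indeterminates $\partial^\alpha y_j$, where
$\partial^\alpha=\partial_p^{\alpha_1}\partial_q^{\alpha_2}$. Its
\df{degree} is the total degree in these indeterminates. Its \df{order} is
the largest $|\alpha|$ that occurs. If the order is at most $N$, then
$G(u,\eta)$ denotes the value at a point $u\in U$ and a real $N$-jet
$\eta$.

The \df{multiplicity} of $G\ne0$ at $w\in\cO(U)^r$ is the least degree of a
nonzero homogeneous part of $G(w+y)$. It is additive on products, and it is
positive exactly when $w$ is a root of $G$. Degree, order and multiplicity
do not change when $U$ is replaced by a smaller disc.

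We use two standard facts. The first is the sign-changing criterion of real
algebra, with parameters.

\begin{lemma}\label{lem:sign}
Let $H,T$ be polynomials over $\cO(U)$. Suppose that, over the fraction
field of $\cO(U)$, $H$ is irreducible and does not divide $T$. If
$H(u_0,\cdot)$ takes both signs, then $H(u,\eta)=0\ne T(u,\eta)$ for some
real $\eta$ and some $u$ as close to $u_0$ as we please. The same holds
with $\R$ in place of $\cO(U)$.
\end{lemma}

\begin{proof}
Take two points at which $H(u_0,\cdot)$ has opposite signs. Choose linear
coordinates $(s,\theta)$ in which they differ only in the scalar $s$. By
Gauss's lemma, the ideal generated by $H$ and $T$ contains a nonzero
$\rho\in\cO(U)[\theta]$. Move $(u_0,\theta)$ slightly so that $\rho\ne0$,
and apply the intermediate value theorem in $s$.
\end{proof}

\begin{lemma}\label{lem:CK}
Let $G$ have order $N$. Suppose $G(u,\eta)=0$ and
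$(\partial G/\partial z)(u,\eta)\neq0$ for some $z=\partial^\alpha y_j$
with $|\alpha|=N$. Then $G$ has a real analytic root near $u$ whose
$N$-jet at $u$ is $\eta$.
\end{lemma}

\begin{proof}
The binary form
$\sum_{|\alpha|=N}\frac{\partial G}{\partial(\partial^\alpha y_j)}(u,\eta)\,\xi^\alpha$
is nonzero. After a rotation of the plane it is nonzero at $\xi=(1,0)$, so
we may take $z=\partial_p^Ny_j$. Solve $G=0$ for $z$ near $(u,\eta)$. Take
the other unknowns, and the Cauchy data for $y_j$, from polynomials with
jet $\eta$. The Cauchy--Kovalevskaya theorem gives the root. (For $N=0$ the
implicit function theorem suffices.)
\end{proof}

The next proposition needs some care. A root of one factor of $G$ may be
forced to be a root of another, as with $y_1\cdot\partial_py_1$, and this
can change the parity of the multiplicity.

\begin{prop}\label{prop:oddroot}
A differential polynomial $G$ of odd degree has, on a smaller disc, a real
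analytic root of odd multiplicity.
\end{prop}

\begin{proof}
Factor $G=c\prod H_i^{m_i}$, where $c$ is in the fraction field of $\cO(U)$
and the $H_i$ have coefficients in $\cO(U)$ and are irreducible and
pairwise nonassociate over that field. Pass to a disc $U'\subseteq U$ on
which $c$ is a unit. The set of $u$ for which $H_i(u,\cdot)$ takes both
signs is open. By shrinking $U'$ we may therefore assume, for each $i$,
that this happens either for all $u\in U'$ or for none. In the first case
call $H_i$ indefinite.

Factors of odd degree are indefinite, and some $m_i\deg H_i$ is odd. So
there are indefinite factors with odd exponent. Among them choose one,
$H$, of the largest order $N$, and let $k$ be its exponent. Write
\[
G=H^kG_1G_2,
\]
where $G_1$ collects $c$ and the other factors of order at most $N$, and
$G_2$ collects the factors of order greater than $N$. By the choice of $H$,
the polynomial $G_2(u,\cdot)$ is semidefinite for each $u\in U'$.

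Let $z$ be an indeterminate of order $N$ occurring in $H$. Lemma
\ref{lem:sign} gives $u\in U'$ and an $N$-jet $\eta$ at which $H$ vanishes
and $G_1\,\partial H/\partial z$ does not. Lemma \ref{lem:CK} gives a root
$w$ of $H$ with this jet. At $w$, the multiplicity of $H$ is $1$ and that
of $G_1$ is $0$. The lowest homogeneous part of $G_2(w+y)$ is nonzero at
some point of the plane. There it is the lowest part of a semidefinite
polynomial, so its degree is even. Hence the multiplicity of $G$ at $w$ is
odd.
\end{proof}

\section{Roots in Formal Series}\label{sec:series}

Here we turn $f$ into a series of differential polynomials, find real roots
of that series, and move them to the Weyl algebra.

\subsection{Symbols}

A \df{symbol} is a formal series $F=\sum_s\hbar^sF_s$ whose coefficients
are differential polynomials of bounded degree, and whose exponents are
bounded below and lie in $\frac1e\Z$ for some $e$. Its \df{degree} is the
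largest degree of an $F_s$. Its \df{valuation} $\val F$ is the least $s$
with $F_s\ne0$, and this $F_s$ is its \df{initial term}. We put
$\val0=\infty$.

Complex linear combinations of symbols form an associative algebra under
the Moyal product \cite{Moy}
\[
a\star b=\sum_{k\ge0}\frac{(i\hbar/2)^k}{k!}\sum_{j=0}^k(-1)^j\binom kj
(\partial_p^{k-j}\partial_q^{j}a)\,(\partial_p^{j}\partial_q^{k-j}b).
\]
This product is invariant under translations and rotations of the plane,
and it commutes with substitutions for $y$. Write $f_\star$ for evaluation
of $f$ in this algebra. Complex conjugation reverses $\star$. Hence, for
hermitian $f$, the value of $f_\star$ at a tuple of symbols is real, and so
is again a symbol.

Polynomials in two variables $P,Q$, under the Moyal product with
$\hbar=1$, form the Weyl algebra
\[
\W\cong\C\langle P,Q\rangle/(PQ-QP-i).
\]
Its hermitian elements are the real polynomials.

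\begin{lemma}\label{lem:nonPI}
If $0\neq h\in\FA$, then $h(a)\ne0$ for some hermitian $a\in\W^g$. In
particular, $h_\star(a)\neq0$ for some $a\in\R[p,q]^g$.
\end{lemma}

\begin{proof}
Otherwise $h$ vanishes on all of $\W^g$, by complexification. But $\W$ is
simple and infinite dimensional over its center $\C$. By Kaplansky's
theorem \cite{Kap} it satisfies no polynomial identity.
\end{proof}

\subsection{A real Newton process}

\begin{prop}\label{prop:newton}
Let $F$ be a symbol of odd degree.
\begin{enumerate}[\rm(1)]
\item On a smaller disc there are a tuple $A$ of symbols free of $y$ and a
number $\sigma\in\Q$ such that $F(A+\hbar^\sigma y)$ has valuation $0$ and
an initial term of odd degree.
\item For some $u\in U$ and some $e$, the symbol $F$ has a root whose
entries are Laurent series in $\hbar^{1/e}$ with real analytic germs at $u$
as coefficients.
\end{enumerate}
\end{prop}

\begin{proof}
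Call $(A,\sigma)$ a stage if $E=F(A+\hbar^\sigma y)$ has an initial term
$G$ of odd degree. Its valuation is $v=\val E$. If $\sigma$ is
sufficiently negative, then $(0,\sigma)$ is a stage of negative valuation.
We start there.

Given a stage, use Proposition \ref{prop:oddroot} to find a root $w$ of $G$
of odd multiplicity $\mu\le\deg G$, on a disc whose closure lies in the
previous one. Let $v_k$ be the valuation of the part of $E(w+y)$ that is
homogeneous of degree $k$. Then $v_k\ge v$ for all $k$, with equality for
$k=\mu$ and strict inequality for $k<\mu$. Put
\[
\tau_0=\min_{k<\mu}\frac{v_k-v}{\mu-k}\in(0,\infty].
\]
For rational $\tau$ with $0<\tau\le\tau_0$, the symbol $E(w+\hbar^\tau y)$
has valuation $v+\mu\tau$ and an initial term of degree $\mu$. So
\begin{equation}\label{eq:stage}
(A+\hbar^\sigma w,\ \sigma+\tau)
\end{equation}
is a stage. If $\tau_0=\infty$, then $A+\hbar^\sigma w$ is a root of $F$
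and we stop. Otherwise we continue from \eqref{eq:stage} with
$\tau=\tau_0$. The new initial term $G'$ is then not homogeneous.

Suppose the process never stops. The degrees of the initial terms do not
increase, so from some point on they all equal one number $\mu$. Consider a
step beyond that point. The root $w'$ chosen for $G'$ has multiplicity
$\mu=\deg G'$. If $H$ is the leading form of $G'$, this means
\[
G'(y)=H(y-w')=\exp(-D)H,\qquad
D=\sum_{j,\alpha}(\partial^\alpha w_j')\,
\frac{\partial}{\partial(\partial^\alpha y_j)} .
\]
Since $G'\ne H$, we have $DH\ne0$. Thus $G'$ has a nonzero part of degree
$\mu-1$, which says that $\tau_0=v_{\mu-1}-v$. Such a step introduces no new
denominator. So all exponents stay in one group $\frac1e\Z$, and both
$\sigma$ and $v$ tend to infinity. The nested discs have a common point
$u$. At $u$ the tuples $A$ converge $\hbar$-adically, and their limit is a
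root because $\val F(A)\ge v$. This proves (2).

Whether or not the process stops, the stages \eqref{eq:stage} realize every
rational valuation greater than the starting one. In particular they
realize $0$, which proves (1).
\end{proof}

\subsection{Series over the Weyl algebra and the proof of Theorem
\ref{thm:frei}}\label{sec:weyl}

From now on $f$ is hermitian of total degree $d\ge1$. Let $\W((t))$ be the
algebra of Laurent series over $\W$ in a central hermitian variable $t$.
For an integer $K\ge1$ put
\[
\W_K=\Big\{\sum_{j\ge-K}a_jt^j\ \Big|\ a_j=a_j^*\in\W,\ \deg a_j\le j+K\Big\}.
\]
Given $e$, put $k=d+1$ and $\hbar^{1/e}=t^{k}$. The Moyal product makes
$\C[[p,q]]((t))$ a $*$-algebra. Define
\[
\Phi\colon\C[[p,q]]((t))\to\W((t)),\qquad
\Phi(a)=a(tP,\ t^{ek-1}Q,\ t).
\]
If $p,q,t$ are given the weights $1,ek-1,1$, then $\star$ respects weights,
and $\Phi$ sends the part of weight $j$, a finite sum, to the term in
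$t^j$. The substitution turns $\hbar\,\partial_p\otimes\partial_q$ into
$\partial_P\otimes\partial_Q$. Hence $\Phi$ is an injective
$*$-homomorphism. It maps $t^{-K}\R[[p,q,t]]$ into $\W_K$, and
$\Phi(a)=a(0)+O(t)$ for $a\in\R[[p,q,t]]$.

\begin{prop}\label{prop:root}
Let $f$ have odd degree $m$ in $x_1,\dots,x_r$, and let
$0\ne h\in\C\langle x_{r+1},\dots,x_g\rangle$. For some $K$ there is
$Y\in\W_K^g$ with $f(Y)=0$ and $h(Y)\ne0$.
\end{prop}

\begin{proof}
Let $f_m$ be the part of $f$ of degree $m$ in $x_1,\dots,x_r$. Lemma
\ref{lem:nonPI}, applied to $hf_m$, gives $a\in\R[p,q]^g$ such that
$h_\star(a)\neq0$ and the symbol
\begin{equation}\label{eq:F}
F(y)=f_\star(y_1,\dots,y_r,a_{r+1},\dots,a_g)
\end{equation}
has degree $m$. Take the root from Proposition \ref{prop:newton}(2) and
append $a_{r+1},\dots,a_g$. Translate $u$ to the origin, pass to Taylor
series, and apply $\Phi$.
\end{proof}

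\begin{proof}[Proof of Theorem {\rm\ref{thm:frei}}]
Given $h\ne0$ in $\C\langle x_{r+1},\dots,x_g\rangle$, take $Y$ as in
Proposition \ref{prop:root}. The kernel $J$ of evaluation at $Y$ is a
two-sided ideal with $J^*=J$, $f\in J$ and $h\notin J$. In $\W((t))$ a sum
$\sum b_j^*b_j$ vanishes only if every $b_j$ does: take the lowest power of
$t$, and then the terms of highest degree in $P,Q$. So $J$ is real, and
$h\notin\rr{(f)}$.
\end{proof}

\subsection{Regular values}\label{sec:regular}

To obtain matrices we need roots at which $f$ has a nonzero derivative,
together with uniform bounds. Call a differential polynomial $G$ of
positive degree a \df{reduction} of $f$ if
\begin{equation}\label{eq:red}
E(y):=f_\star(A+\hbar^\sigma y)=G(y)+\sum_{j\ge1}\hbar^{j/e}E_j(y)
\end{equation}
for some $g$-tuple $A$ of symbols free of $y$ and some $\sigma\in\Q$. Here
$y$ is padded with zeros to a $g$-tuple, and $e$ is a common denominator
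for $\sigma$ and the exponents of $A$.

\begin{lemma}\label{lem:red}
\begin{enumerate}[\rm(1)]
\item If $f$ has odd degree $m$ in $x_1,\dots,x_r$, then it has a reduction
of odd degree at most $m$.
\item Every nonconstant hermitian $f$ has a reduction of degree at most $d$
with constant term $f(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Proposition \ref{prop:newton}(1) to \eqref{eq:F}. For (2),
take $r=g$ and $A=0$. Let $v_j$ be the valuation of the part of
$f_\star(y)$ of degree $j$. It is finite for $j=d$ by Lemma
\ref{lem:nonPI}. Choose $\sigma$ so that $\min_{j\ge1}(v_j+j\sigma)=0$.
\end{proof}

Fix a reduction $G$, and let $N$ be its order. Choose $u\in U$ such that
$G(u,\cdot)$ has the same degree as $G$ and involves an indeterminate of
order $N$. After a translation, a rotation and a renumbering, we may assume
that $u=0$ and that the real polynomial $G^0=G(0,\cdot)$ involves
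$z=\partial_p^Ny_1$. Let $\Lambda$ be the interior of the range of $G^0$.
Call $\lambda\in\Lambda$ \df{regular} if there is a real jet $\eta$ with
\begin{equation}\label{eq:reg}
G^0(\eta)=\lambda,\qquad\frac{\partial G^0}{\partial z}(\eta)\ne0.
\end{equation}

\begin{lemma}\label{lem:few}
Fewer than $\deg G$ points of $\Lambda$ fail to be regular.
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$, the polynomial $G^0-\lambda$ takes both signs,
and so does one of its irreducible factors $H_\lambda$. If $\lambda$ is not
regular, then $H_\lambda$ divides $\partial G^0/\partial z$ by Lemma
\ref{lem:sign}. Distinct values of $\lambda$ give coprime factors, and
$\partial G^0/\partial z$ is nonzero of degree less than $\deg G$.
\end{proof}

Write $\partial_jf\in\FA\otimes\FA$ for the \df{free difference quotient}.
It is linear in $f$, and sends a word to the sum of the tensors
$u\otimes v$ over its factorizations $ux_jv$. For $Y\in\W((t))^g$ we regard
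$\partial_jf(Y)$ as an element of $(\W\otimes\W)((t))$. The $t$-adic
valuation is denoted by $\val_t$.

\begin{prop}\label{prop:regular}
There is $K$ such that the following hold for every regular $\lambda$.
\begin{enumerate}[\rm(1)]
\item There is $Y\in\W_K^g$ with $f(Y)=\lambda$ and
$\val_t\partial_1f(Y)\le K$.
\item There are $Y\in\W_K^g$ and a nonconstant real polynomial $\gamma$
with $\gamma(0)=\lambda$ and $f(Y)=\gamma(P)+O(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $K$ so that $t^{-1}\hbar^\sigma$ and the entries of $A$ lie in
$t^{-K}\R[[p,q,t]]$. If $y$ has entries in $t^{-1}\R[[p,q,t]]$, then
\[
Y=\Phi(A+\hbar^\sigma y)\in\W_K^g\qquad\text{and}\qquad f(Y)=\Phi(E(y)).
\]
Let $\eta$ satisfy \eqref{eq:reg}, and write $\mathbf e=(1,0,\dots,0)$.

(1) Lemma \ref{lem:CK} gives an analytic germ $w$ with jet $\eta$ and
$G(w)=\lambda$. Let $D$ be the linearization of $G$ at $w$ with respect to
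$y_1$. It is a differential operator of order $N$ whose coefficient of
$\partial_p^N$ is nonzero at the origin. By Lemma \ref{lem:CK} it is
surjective on real analytic germs. Put
\[
y=w+\sum_{j\ge1}\hbar^{j/e}\varphi_j\,\mathbf e .
\]
The coefficient of $\hbar^{j/e}$ in $E(y)$ is $D\varphi_j$ plus an
expression in $w,\varphi_1,\dots,\varphi_{j-1}$. So the germs $\varphi_j$
can be chosen in turn to make $E(y)=\lambda$.

Now differentiate $E$ at $y$ in the direction $\varphi\,\mathbf e$, where
$\varphi=p^N/N!$, and apply $\Phi$. With
$\partial_1f=\sum_\nu u_\nu\otimes v_\nu$ the result is
\[
\sum_\nu u_\nu(Y)\,\Phi(\hbar^\sigma\varphi)\,v_\nu(Y)
=(D\varphi)(0)+O(t)=\frac{\partial G^0}{\partial z}(\eta)+O(t).
\]
This has valuation $0$, while $\val_t\Phi(\hbar^\sigma\varphi)\ge-K$.
Hence $\val_t\partial_1f(Y)\le K$.

(2) Let $w$ be a tuple of polynomials with jet $\eta$, and put
\[
y=w+t^{-1}\frac{p^{N+1}}{(N+1)!}\,\mathbf e .
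\]
All derivatives of $y$ lie in $t^{-1}\R[p,q,t]$. Since $\deg E_j\le d$ and
$\hbar^{1/e}=t^{d+1}$, the sum over $j$ in \eqref{eq:red} is $O(t)$. Under
$\Phi$, the derivative $\partial_p^Ny_1$ becomes $\eta_z+P+O(t)$. Every
other derivative of order at most $N$ becomes the corresponding entry of
$\eta$, up to $O(t)$. Thus $f(Y)=\gamma(P)+O(t)$, where $\gamma(s)$ is the
value of $G^0$ at $\eta$ with $s$ added to the entry $\eta_z$. By
\eqref{eq:reg}, $\gamma(0)=\lambda$ and $\gamma'(0)\ne0$.
\end{proof}

\section{From Series to Matrices}\label{sec:matrices}

The Weyl algebra has no finite dimensional representation, but it has many
representations up to bounded rank. We use them to turn the series of
Section \ref{sec:series} into matrices.

\subsection{Calogero--Moser pairs}

Let $a_1,\dots,a_n$ be distinct real numbers and let $b_1,\dots,b_n$ be
real. The associated \df{Calogero--Moser pair} consists of the hermitian
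matrices
\[
\hat P=\diag(a_1,\dots,a_n),\qquad
\hat Q_{jj}=b_j,\qquad \hat Q_{jl}=\frac{-i}{a_j-a_l}\quad(j\ne l).
\]
If $\one$ is the column of ones, then
\begin{equation}\label{eq:CM}
\hat P\hat Q-\hat Q\hat P-iI_n=-i\,\one\one^* .
\end{equation}
Let $\sym\colon\W\to\C\langle P,Q\rangle$ send a monomial to the average of
all orderings of its letters. It is a linear section of the quotient map,
since the Moyal powers of a linear form are its ordinary powers. Define
\[
\pi\colon\W\to\C^{n\times n},\qquad\pi(c)=\sym(c)(\hat P,\hat Q).
\]
This map is linear and preserves the involution.

\begin{lemma}\label{lem:almost}
Let $h\in\FA$ have degree at most $d$, and let the entries of $Y\in\W^g$
have degree at most $D$. Then
$\rk\big(h(\pi Y)-\pi(h(Y))\big)\le2^{dD}$.
\end{lemma}

\begin{proof}
The polynomial $h(\sym Y)-\sym(h(Y))$ has degree at most $dD$ and vanishes
in $\W$. Moving every $P$ to the left shows that it is a linear combination
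of elements $u(PQ-QP-i)v$, with $u$ a word of length less than $dD$. By
\eqref{eq:CM}, the range of its value lies in the span of the vectors
$u(\hat P,\hat Q)\one$.
\end{proof}

For $L=\sum c_\nu\otimes c'_\nu\in\W\otimes\W$ put
$L^\pi(Z)=\sum\pi(c_\nu)Z\pi(c'_\nu)$. Let
\[
\mathcal T_n=\{v\one^*+\one v^*\mid v\in\C^n\},
\]
a real subspace of $\HH_n$ whose elements have rank at most $2$.

\begin{lemma}\label{lem:onto}
Let $L=\sum c_\nu\otimes c'_\nu$ be nonzero and equal to
$\sum (c'_\nu)^*\otimes c_\nu^*$. For every $n$ there is a Calogero--Moser
pair with $L^\pi(\HH_n)+\mathcal T_n=\HH_n$.
\end{lemma}

\begin{proof}
View $L$ as a polynomial in four variables, of degree $D$ and with leading
form $L_D$. Choose distinct $a_j$, and $b_j$, such that
$L_D(a_j,b_j,a_l,b_l)\ne0$ whenever $j\ne l$. Use the pair with data
$\rho a_j,\rho b_j$ and let $\rho\to\infty$. Then
$\rho^{-1}\hat P=\diag(a_j)$ and $\rho^{-1}\hat Q\to\diag(b_j)$. Hence
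$\rho^{-D}L^\pi$ tends to the map that multiplies the $(j,l)$ entry by
$L_D(a_j,b_j,a_l,b_l)$. The range of this limit contains all matrices with
zero diagonal, and $v\one^*$ has diagonal $v$. Surjectivity is an open
condition, so $(Z,v)\mapsto L^\pi(Z)+v\one^*$ maps onto $\C^{n\times n}$
for large $\rho$. Since $L^\pi(Z^*)=L^\pi(Z)^*$, we may take hermitian
parts.
\end{proof}

\subsection{Lifting a root}

\begin{prop}\label{prop:lift}
For each $K$ there is a constant $C=C(f,K)$ with the following property.
If $Y\in\W_K^g$ satisfies $f(Y)=\lambda\in\R$ and
$\val_t\partial_jf(Y)\le K$ for some $j$, then $\delta_f(\lambda I_n)\le C$
for every $n$.
\end{prop}

\begin{proof}
Say $j=1$ and $\partial_1f=\sum_{\nu=1}^su_\nu\otimes v_\nu$, where
$\deg u_\nu+\deg v_\nu<d$. Then
\begin{equation}\label{eq:taylor}
f(X+Z\mathbf e)=f(X)+\sum_\nu u_\nu(X)Zv_\nu(X)+R(X,Z),
\end{equation}
where $R$ is a hermitian polynomial of degree at most $d$ in which every
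word contains $Z$ at least twice. Write
$\partial_1f(Y)=t^\ell L+O(t^{\ell+1})$ with $L\ne0$ and $\ell\le K$. As
$f$ and $Y$ are hermitian, $L$ has the symmetry required in Lemma
\ref{lem:onto}. Given $n$, take $\pi$ from that lemma.

Put $\mu=dK+1$ and $M=2dK+1$. Let $Y'$ be obtained from $Y$ by deleting
the powers of $t$ above $t^M$. Both $f(Y')-\lambda$ and
$\partial_1f(Y')-\partial_1f(Y)$ have valuation at least
\begin{equation}\label{eq:trunc}
M+1-(d-1)K=\mu+K+1 .
\end{equation}
For real $t\ne0$, $Y'$ is a tuple of hermitian elements of $\W$ of degree
at most $M+K$. For $Z\in\HH_n$ define the hermitian matrix
\[
\Psi(t,Z)=\pi\big(f(Y')-\lambda\big)
+t^\mu\sum_\nu\pi(u_\nu(Y'))\,Z\,\pi(v_\nu(Y'))+R(\pi Y',t^\mu Z).
\]
By \eqref{eq:taylor} and Lemma \ref{lem:almost},
\begin{equation}\label{eq:close}
\rk\big(f(\pi Y'+t^\mu Z\mathbf e)-\lambda I_n-\Psi(t,Z)\big)
\le(2s+1)\,2^{d(M+K)}.
\end{equation}

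The entries of $\Psi$ are polynomials in $Z$ and Laurent polynomials in
$t$. By \eqref{eq:trunc}, the first summand has valuation greater than
$\mu+\ell$, and the second is $t^{\mu+\ell}(L^\pi(Z)+O(t))$. The third has
valuation at least $2\mu-(d-2)K>\mu+\ell$. Therefore
$\Theta=t^{-\mu-\ell}\Psi$ extends to a polynomial map
$\R\times\HH_n\to\HH_n$ with $\Theta(0,Z)=L^\pi(Z)$.

Compose $\Theta$ with the projection onto $\HH_n/\mathcal T_n$. The
composite vanishes at $(0,0)$, and its derivative in $Z$ there is
surjective. By the implicit function theorem there are $t\ne0$ and
$Z\in\HH_n$ with $\Psi(t,Z)\in\mathcal T_n$. Now \eqref{eq:close} gives
$\delta_f(\lambda I_n)\le2+(2s+1)2^{d(M+K)}$.
\end{proof}

How small $t$ must be depends on $n$. The truncation order $M$, which
controls the rank, does not.

\section{Values of Hermitian Polynomials}\label{sec:proofs}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:half}}

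\begin{prop}\label{prop:values}
Let $G$ be a reduction of $f$, with $\Lambda$ as in Subsection
{\rm\ref{sec:regular}}. There is $C$ such that $\delta_f(B)\le C$, in every
size, in each of the following cases:
\begin{enumerate}[\rm(1)]
\item $B$ is a regular $\lambda$ times the identity;
\item $B$ has simple spectrum contained in $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (1) follows from Propositions \ref{prop:regular}(1) and
\ref{prop:lift}.

For (2), first let $\lambda$ be regular and take $Y$ and $\gamma$ from
Proposition \ref{prop:regular}(2). Deleting from $Y$ the powers above
$t^{dK}$ gives $Y'$ with $f(Y')=\gamma(P)+O(t)$. Suppose $c_1,\dots,c_n$
are distinct points of the range of $\gamma$. Choose a Calogero--Moser pair
with $\gamma(a_j)=c_j$. As $t\to0$, the hermitian matrix $\pi(f(Y'))$ tends
to $\diag(c_1,\dots,c_n)$. By Lemma \ref{lem:almost} its defect is at most
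$C_0=2^{d(d+1)K}$.

The range of $\gamma$ contains $[\lambda,\infty)$ or $(-\infty,\lambda]$.
Given any distinct regular values $c_1,\dots,c_n$, divide them into two
groups accordingly. The polynomial belonging to the smallest member of the
first group has that whole group in its range. The same holds for the
largest member of the second group. Taking direct sums, we see that
$\diag(c_1,\dots,c_n)$ is a limit of matrices of defect at most $2C_0$.

Now let $B=\diag(\beta_1,\dots,\beta_n)$ with $\beta_1<\dots<\beta_n$ in
$\Lambda$. Regular values are dense in the open interval $\Lambda$. So some
matrix of defect at most $2C_0$ has eigenvalues $c_j$ satisfying
\[
\beta_1<c_1<\beta_2<c_2<\dots<\beta_n<c_n .
\]
Any such list is the spectrum of $B+vv^*$, where $v$ is a real vector with
\begin{equation}\label{eq:interlace}
v_j^2=-\frac{\prod_l(\beta_j-c_l)}{\prod_{l\ne j}(\beta_j-\beta_l)}>0 .
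\end{equation}
Indeed, the characteristic polynomial of $B+vv^*$ agrees with
$\prod_l(\xi-c_l)$ at each $\xi=\beta_j$, and both are monic of degree $n$.
By \eqref{eq:lip}, $\delta_f(B)\le2C_0+1$.
\end{proof}

To identify the exceptions as critical values we use a theorem of Lewin
\cite{Lew}. Let $J$ be an ideal of the free algebra $\K\langle x\rangle$
over a field $\K$, with quotient $\mathcal B$. If $f\in J$ and every
$\partial_jf$ vanishes in $\mathcal B\otimes_\K\mathcal B$, then
$f\in J^2$.

\begin{prop}\label{prop:noncrit}
Let $f$ have odd degree in $x_1,\dots,x_r$. If $\lambda\in\R$ is not a
critical value of $f$, then $\sup_n\delta_f(\lambda I_n)<\infty$.
\end{prop}

\begin{proof}
We may take $\lambda=0$. Proposition \ref{prop:root} gives $Y\in\W_K^g$
with $f(Y)=0$. If some $\partial_jf(Y)$ is nonzero, enlarge $K$ and apply
Proposition \ref{prop:lift}. Suppose instead that they all vanish. We show
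that $0$ is critical.

Let $\K=\C((t))$. Let $J$ and $\mathcal B$ be the kernel and the image of
the evaluation $\K\langle x\rangle\to\W((t))$ at $Y$. The natural map
$\mathcal B\otimes_\K\mathcal B\to(\W\otimes\W)((t))$ is injective. For if
$\sum b_\nu\otimes b_\nu'$ maps to zero and the $b'_\nu$ are linearly
independent over $\K$, then $\sum\phi(b_\nu)b'_\nu=0$ for every linear
functional $\phi$ on $\W$, applied coefficientwise; so each $b_\nu$ is
zero. Lewin's theorem now gives a finite sum $f=\sum h_\nu h'_\nu$ with
$h_\nu,h'_\nu\in J$.

Let $\K_0\subseteq\C$ be the field generated by the coefficients of $f$.
Let $\K_1\subseteq\K$ be generated over $\K_0$ by the coefficients of the
$h_\nu$ and $h'_\nu$. These polynomials generate a proper ideal of
$\K_1\langle x\rangle$. Since $\K_1$ is finitely generated, it embeds in
$\C$ over $\K_0$. The ideal stays proper under this extension of scalars,
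and its square contains $f$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Take $G$ from Lemma \ref{lem:red}(1). Its degree is odd, so $\Lambda=\R$.
By Lemma \ref{lem:few}, at most $m-1$ real numbers are not regular. Let
$S$ consist of those among them that are critical values. Proposition
\ref{prop:noncrit} handles the finitely many others. Together with
Proposition \ref{prop:values} this gives (1) and (2).

At most $\sqrt n$ eigenvalues of $B\in\HH_n$ have multiplicity greater than
$\sqrt n$. So $B$ is unitarily equivalent to a direct sum of at most
$\sqrt n$ scalar matrices and at most $\sqrt n$ matrices with simple
spectrum. After doubling $C$, (3) follows from (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:half}}]
Take $G$ from Lemma \ref{lem:red}(2). The range of $G^0$ is an unbounded
interval containing $f(0)$, so $\Lambda$ contains one of the two
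half-lines. Let $S$ be the set of points of $\Lambda$ that are not regular.
Lemma \ref{lem:few} and Proposition \ref{prop:values} give (1) and (2), and
(3) follows as before.
\end{proof}

\begin{remark}
If $f$ has degree one in $x_1$, for instance if it is multilinear, then
$\delta_f$ is bounded on all hermitian matrices. Write
$f=f_0+\sum u_\nu x_1v_\nu$ with $f_0,u_\nu,v_\nu$ free of $x_1$. By Lemma
\ref{lem:nonPI}, $L=\partial_1f(a)\ne0$ for some hermitian $a\in\W^g$.
Lemma \ref{lem:onto} gives $\pi$ and $Z\in\HH_n$ with
$L^\pi(Z)+f_0(\pi a)-B\in\mathcal T_n$. Take $X=(Z,\pi a_2,\dots,\pi a_g)$
and apply Lemma \ref{lem:almost}.
\end{remark}

\subsection{Real matrices}

\begin{proof}[Proof of Corollary {\rm\ref{cor:real}}]
Substitute $x_j=x_j'+ix_j''$ with $x_j',x_j''$ hermitian. This gives a
hermitian polynomial of degree $m$ whose values are those of $f$ on complex
matrices. Take $C$ and $S$ for it from Theorem \ref{thm:main}. The standard
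embedding $\C^{n\times n}\to\R^{2n\times2n}$ is a $*$-homomorphism over
$\R$. It doubles ranks and sends a real matrix $B'$ to $B'\oplus B'$. So
if $B'$ is real and as in (1) or (2), the real defect of $B'\oplus B'$ is
at most $2C$. A $1\times1$ block costs at most $1$. This proves (1), and
reduces (2) to even size.

Let $B$ have eigenvalues $\beta_1<\dots<\beta_{2n}$, and put
$B'=\diag(\beta_1,\beta_3,\dots,\beta_{2n-1})$. By \eqref{eq:interlace},
$B$ is orthogonally equivalent to $B'\oplus(B'+vv^*)$ for a real $v$. This
proves (2), and (3) follows as before.
\end{proof}

\subsection{A polynomial of even degree}

We finish by showing that a change of sign on matrices does not force a
small defect.

\begin{example}\label{ex:even}
Let $r_1=x_1^2-1$, $r_2=x_2^2-1$, $r_3=x_1x_2+x_2x_1$ and
$s=r_1^2+r_2^2+r_3^2$. For small $\varepsilon>0$ the polynomial
\[
f=s+x_2sx_2-\varepsilon(2+x_1)
\]
has a positive definite value and a negative definite value. Nevertheless
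$\inf_n\delta_f(\lambda I_n)/n>0$ whenever $|\lambda|\le\varepsilon$.
\end{example}

\begin{proof}
We have $f(0)=2-2\varepsilon$. At the pair
$\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$,
$\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$
the value is $\diag(-3\varepsilon,-\varepsilon)$.

Suppose $X$ is a sequence of hermitian pairs along which the normalized
rank of $f(X)-\lambda$ tends to zero. For a sequence $T$ of matrices of
these sizes, let $|T|\in[0,\infty]$ be the infimum of those $c>0$ for which
the proportion of singular values above $c$ tends to zero. By the standard
inequalities for singular values, $|\cdot|$ is subadditive,
submultiplicative where finite, and monotone on positive semidefinite
sequences. Also $|T^*T|=|T|^2$, $|I|=1$ and $|f(X)-\lambda|=0$.

From
$(X_1^2-1)^2-\varepsilon(2+X_1)-\lambda\preceq f(X)-\lambda$
we get $|X_1|\le2$. Hence $|s(X)|\le5\varepsilon$, so
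$|r_j(X)|\le\sqrt{5\varepsilon}$ and $|X_2|\le2$. The identity
\[
[x_2,f]=r_2sx_2-x_2sr_2-\varepsilon[x_2,x_1]
\]
gives $|X_2X_1-X_1X_2|=O(\sqrt\varepsilon)$. With the bound on $r_3$ this
yields $|X_1X_2|=O(\sqrt\varepsilon)$, and so
$|X_1^2X_2^2|=O(\sqrt\varepsilon)$. But the bounds on $r_1$ and $r_2$ give
$|X_1^2X_2^2-I|=O(\sqrt\varepsilon)$. The implied constants are absolute,
so this is impossible for small $\varepsilon$.
\end{proof}

\end{document}
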